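# Exact Strangeness Conservation and the Chemical Relaxation Rate at Arbitrary Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a thermal fireball with exactly conserved strangeness approaches chemical equilibrium, at any volume $V$. The master equation may contain any number of species and momentum cells, Pauli blocked modes, and baryons with up to three strange quarks. If all annihilation channels are open and the gas is not degenerate, we prove that the relaxation rate is of order $L(1+\langle N\rangle)/V$. Here $L$ is the scale of the annihilation rate coefficients and $N$ is the number of $s\bar s$ pairs. The constants in the upper and lower bounds do not depend on the volume or on the number of species. For singly strange Boltzmann particles we obtain bounds that are asymptotically exact at small and at large volume. For a single species we show that canonical relaxation is faster than grand canonical relaxation only below about one third of a pair per event. At every larger multiplicity it is slower, by a factor whose maximum lies between 1.25 and 1.35.

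## I. Introduction

Strange hadron yields in nuclear collisions raise two separate questions: (i) which equilibrium ensemble describes them [1,2], and (ii) how long the fireball needs to reach it [3]. Exact strangeness conservation affects both answers. For the first, the canonical (C) ensemble gives the yields at every volume, including those of multistrange baryons. They tend to the grand canonical (GC) values when strange particles are abundant [4,5]. Much less is known about the second question.

Redlich, Cleymans, Oeschler and Tounsi [5], building on the master equation of Ko et al. [6], treated the reaction $\pi^+\pi^-\leftrightarrow K^+K^-$ in two limits. Let $L=\langle\sigma v\rangle$ be the annihilation coefficient and $z$ the GC number of pairs. For $z\ll1$ the multiplicity relaxes at the rate $L/V$. For $z\gg1$ it follows $z\tanh(Lz\tau/V)$, which approaches equilibrium at the rate $\gamma_{GC}=2Lz/V$. Rare particles thus equilibrate much faster than the GC formula suggests.

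Later work expanded the solution around $z=0$ [7] and extended the equation to several singly charged species and to nonzero net charge [1,8]. The time evolution has also been studied numerically [7,9]. To our knowledge, this literature contains no bounds on the relaxation rate that hold between the two limits, and none for a gas with multistrange baryons. Mathematical results on canonical ensembles [10,11] give uniform spectral gaps for dynamics that redistribute a fixed number of particles. Here the number fluctuates and the loss term is quadratic in it.

In this article we prove that the relaxation rate obeys

$$
\gamma\asymp\frac LV\,\bigl(1+\langle N\rangle\bigr)\tag{1}
$$

at every volume, for a gas that includes $\Xi$ and $\Omega$ baryons. The precise statement is Eq. (28). Section II defines the model. Section III treats singly strange particles and compares the C and GC rates. Section IV derives the general result, and Sec. V applies it to the hadron gas.

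## II. Statistical model and master equation

Let $X$ and $Y$ be finite, nonempty sets of *cells*, holding $s$ and $\bar s$ quarks respectively. Cell $a$ contains $k_a$ of them, with statistical weight $w_a(k_a)$. We allow three kinds of cell, in any combination.

1. A *Boltzmann cell* has $w_a(k)=z_a^k/k!$ for $k\ge0$. It describes a singly strange species, or one momentum bin of it, with one-particle partition function $z_a>0$.
2. A *Fermi cell* has positive weights for $k=0,1$ only.
3. A *baryon* or *antibaryon* has positive weights for $k=0,1,2,3$ only. Here $w_a(k)$ is the sum of the one-particle partition functions of all its states with $k$ strange quarks.

Cells of the last two kinds are called *bounded*. At zero net strangeness the canonical distribution is

$$
\pi(k)=\frac1Z\prod_a w_a(k_a),\qquad \sum_{a\in X}k_a=\sum_{b\in Y}k_b\equiv N .\tag{2}
$$

Averages and variances in this distribution are written $\langle\cdot\rangle$ and $\mathrm{Var}$, and $\pi_N$ is the probability of $N$ pairs.

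For Boltzmann mesons, $B$ identical baryons and $\bar B$ identical antibaryons, the sum of $Z/(B!\,\bar B!)$ over $B$ and $\bar B$ is the multistrange partition function of Ref. [5], $\int\frac{d\phi}{2\pi}\exp\sum_{s=-3}^3S_se^{is\phi}$. The reactions below conserve $B$ and $\bar B$, so we work at fixed values of both.

Two equilibrium parameters will appear:

$$
r=\min_{a}\ \min_{k=1,2}\frac{w_a(k)^2}{w_a(k-1)\,w_a(k+1)},\qquad p=p_X+p_Y .\tag{3}
$$

The first minimum runs over baryons and antibaryons, with $r=\infty$ if there are none. The volume and the chemical potentials cancel in $r$. The number $p_X$ is the largest probability that a given bounded cell of $X$ is occupied, or zero if $X$ has no bounded cell, and $p_Y$ is defined likewise. In a hadron gas $p_X$ is the mean fraction of baryons that are hyperons.

Non-strange matter acts as a heat bath. A quark in $a\in X$ annihilates with an antiquark in $b\in Y$, so that $k\to k-e_a-e_b$, at the rate

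$$
\frac{L_{ab}(k)}V\,k_ak_b,\qquad 0<L_-\le L_{ab}(k)\le L_+ .\tag{4}
$$

The creation rates follow from detailed balance with respect to $\pi$. This covers $K\bar K\leftrightarrow\pi\pi$, $K\Lambda\leftrightarrow\pi N$, $K\Xi\leftrightarrow\pi\Lambda$, $K\Omega\leftrightarrow\pi\Xi$ and the analogous hyperon–antihyperon reactions. We also allow any further reactions that conserve $N$ and obey detailed balance, such as elastic scattering, $\bar KN\leftrightarrow\pi\Lambda$ or $\Lambda\Lambda\leftrightarrow N\Xi$.

The total creation rate is bounded, and there are finitely many states at each $N$. The master equation therefore conserves probability, and its generator is self-adjoint in $L^2(\pi)$. The relaxation rate is its spectral gap,

$$
\gamma=\inf_f\frac{\mathcal E(f)}{\mathrm{Var}f},\qquad 
\mathcal E(f)=\frac12\sum_{k,k'}\pi(k)\,W(k\to k')\,[f(k)-f(k')]^2,\tag{5}
$$

where $W$ denotes the transition rates. Equivalently, $\gamma$ is the largest number such that

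$$
|\langle f\rangle_\tau-\langle f\rangle|\le e^{-\gamma\tau}\Bigl[\mathrm{Var}f\;\mathrm{Var}\bigl(P_{\rm in}/\pi\bigr)\Bigr]^{1/2}\tag{6}
$$

for every observable $f$ and every initial distribution $P_{\rm in}$.

It suffices to prove lower bounds on (5) for bounded $f$. All moments of $N$ are finite, so linear functions of $k$ are admissible trial functions. With $\nabla_{ab}f(k)=f(k)-f(k-e_a-e_b)$, define

$$
\mathcal E_0(f)=\Bigl\langle\sum_{a\in X,\,b\in Y}k_ak_b\,(\nabla_{ab}f)^2\Bigr\rangle .\tag{7}
$$

Then $\mathcal E\ge(L_-/V)\,\mathcal E_0$. We also have $\mathcal E(f)\le(L_+/V)\,\mathcal E_0(f)$ whenever the further reactions leave $f$ unchanged, in particular for $f=N$.

## III. Time evolution of singly strange particles

Suppose first that all cells are Boltzmann cells, and put $z^2=(\sum_Xz_a)(\sum_Yz_b)$. Then

$$
\pi_N=\frac{z^{2N}}{N!^2\,I_0(2z)},\qquad \langle N\rangle=z\,\frac{I_1(2z)}{I_0(2z)},\qquad\langle N^2\rangle=z^2 .
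$$

At fixed $N$ the quarks and antiquarks choose their cells independently. An observable is thus a sequence of symmetric functions $f_N(\xi_1,\dots,\xi_N)$ of independent, identically distributed pairs $\xi_i\in X\times Y$. Let $m_N$ and $\sigma_N^2$ be the mean and variance of $f_N$, so that $\sigma_0=0$.

The Efron–Stein inequality [12] reads $\sigma_N^2\le N\,E\,\mathrm{Var}(f_N|\xi_1,\dots,\xi_{N-1})$. Averaging $f_N$ over $\xi_N$ therefore leaves a variance of at most $(1-1/N)\sigma_N^2$, and

$$
\mathcal E_0(f)\ge\sum_{N\ge1}\pi_NN^2\Bigl[(m_N-m_{N-1})^2+\sigma_N^2+\sigma_{N-1}^2-2\sqrt{1-1/N}\;\sigma_N\sigma_{N-1}\Bigr].\tag{8}
$$

Both parts of this sum lead to quadratic forms of the type

$$
Q(\varphi)=\sum_{n\ge1}\bigl[(n^2+z^2)\varphi_n^2-2z\,t_n\varphi_n\varphi_{n+1}\bigr].\tag{9}
$$

Since $\pi_NN^2=z^2\pi_{N-1}$, the terms containing $\sigma$ equal $Q$ with $\varphi_n=\sqrt{\pi_n}\,\sigma_n$ and $t_n=\sqrt{n(n+1)}$.

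The terms containing $m$ equal $\|A\psi\|^2$, where $\psi_N=\sqrt{\pi_N}\,m_N$ and $(A\psi)_n=n\psi_n-z\psi_{n-1}$ for $n\ge1$. The operators $A^\dagger A$ and $AA^\dagger$ have discrete spectra with the same nonzero eigenvalues. The kernel of $A$ corresponds to constant $m_N$, and the kernel of $A^\dagger$ is trivial. The gap $\lambda(z)$ of $A^\dagger A$ is hence the lowest eigenvalue of $AA^\dagger$, whose form is $Q$ with $t_n=n$.

We bound $Q$ by a weighted estimate familiar from birth and death processes [13]. For any $s_n>0$,

$$
2zt_n\varphi_n\varphi_{n+1}\le z^2s_n\varphi_n^2+t_n^2\varphi_{n+1}^2/s_n .
$$

Hence $Q\ge\sum_n C_n\varphi_n^2$, where $C_n=n^2+z^2(1-s_n)-t_{n-1}^2/s_{n-1}$ and the last term is absent for $n=1$. Define $\beta>0$ by $\beta(\beta+3)=z^2$, and write $\nu=n-1$.

For $t_n=n$, the choice $s_n=(n+\beta)/(n+\beta+2)$ gives

$$
C_n=1+2\beta\Bigl[\frac{\nu}{\nu+\beta}+\frac{\beta+3}{\nu+\beta+3}\Bigr]\ge1+2\beta ,
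$$

that is,

$$
\lambda(z)\ge\sqrt{4z^2+9}-2 .\tag{10}
$$

For $t_n^2=n(n+1)$, the choice $s_n=(n+\beta+1)/(n+\beta+2)$ gives

$$
C_n=1+\beta\Bigl[\frac{\nu}{\nu+\beta+1}+\frac{\beta+3}{\nu+\beta+3}\Bigr]\ge1+\beta .
$$

Since $\mathrm{Var}f=\mathrm{Var}(m_N)+\langle\sigma_N^2\rangle$, we conclude that $\mathcal E_0(f)\ge(1+\beta)\mathrm{Var}f$.

For an upper bound, suppose that there are no further reactions and that one side, say $X$, has at least two cells. Take $f=\sum_Xh_ak_a$ with $\sum_Xz_ah_a=0$. Its quotient $\mathcal E_0(f)/\mathrm{Var}f$ equals $\langle N^2\rangle/\langle N\rangle$. Thus

$$
\frac{L_-}V\Bigl(\sqrt{z^2+\tfrac94}-\tfrac12\Bigr)\le\gamma\le\frac{L_+}V\,\frac{z\,I_0(2z)}{I_1(2z)} .\tag{11}
$$

The lower bound needs neither of the two extra assumptions. For $L_\pm=L$, both sides tend to $L/V$ as $z\to0$, and both behave as $Lz/V$ as $z\to\infty$. In a large system the composition therefore relaxes at half the rate $\gamma_{GC}$.

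### A. Canonical versus grand canonical relaxation

With one cell on each side and constant $L$ we recover the equation of Refs. [5,6], and $\gamma=\lambda(z)L/V$. The lowest eigenvector of $AA^\dagger$ is positive, so the slowest mode is a strictly increasing function of $N$ with mean zero. It is therefore nonzero at $N=0$ and correlated with $N$. Thus $\gamma$ is also the rate at which the multiplicity of an initially empty fireball converges. Comparing it with $\gamma_{GC}$ means comparing $\lambda$ with $2z$.

The minimum of (9) may be taken over $\varphi_n\ge0$, so $\lambda-z^2$ is a concave, nonincreasing function of $z$. Hence $\lambda-2z$ is continuous and strictly decreasing on $(0,1]$. By Eq. (10) it is nonnegative at $z=5/8$. Keeping only $\varphi_1$ and $\varphi_2$ gives $\lambda\le z^2+\frac52-\sqrt{z^2+9/4}$, which at $z=0.64$ is less than $1.279<2z$. There is thus exactly one crossing $z_*$ in $(0,1]$.

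For $z\ge1$ put $x=2z$ and $R=I_1(x)/I_0(x)$. The trial function $N$ gives $\lambda\le1/(1-R^2)$, so $\lambda<2z$ follows if $R<H\equiv\sqrt{1-1/x}$. This holds at $x=2$, where $R<0.70<H$. At a first point of contact, the equation $R'=1-R/x-R^2$ would give

$$
R'=\frac1{x^2(1+H)}<\frac1{2x^2H}=H' ,
$$

which is impossible for contact from below. We have shown that

$$
\gamma>\gamma_{GC}\ \ \text{for }z<z_*,\qquad\gamma<\gamma_{GC}\ \ \text{for }z>z_*,\qquad 0.625\le z_*<0.64 .\tag{12}
$$

The slowing down is bounded. Equation (10) and the Cauchy–Schwarz inequality give $\lambda\ge(\sqrt5/3)\,2z$. At $z=1.3$ the trial vector $\varphi=(25,12,4,1,0,\dots)$ gives $\lambda\le1628.54/786<0.8\cdot2z$. Therefore

$$
1.25<\sup_z\frac{\gamma_{GC}}{\gamma}\le\frac3{\sqrt5}<1.35 .\tag{13}
$$

## IV. Time evolution with multistrange baryons

With bounded cells the quarks are no longer independent at fixed $N$. The creation rate also depends on where they sit, so $N$ obeys no closed master equation even for constant $L_{ab}$.

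We remove the fugacities from the problem by taking two independent copies of the fireball and conditioning on their sum. Duplicate variables are an old tool for correlation inequalities [14]. Redistributing the union of two configurations also underlies the mixing arguments of Jerrum and Sinclair and of McQuillan [15].

### A. Two copies of the fireball

If $r>1$, set $\vartheta=\min(1,r-1)$, $\rho_2=1+\vartheta$ and $\rho_3=1+2\vartheta$. If $r\le1$, set $\rho_2=r$ and $\rho_3=r^2$. In both cases $\rho_2\le r$ and $\rho_3\le r^2$. For bounded cells define profiles $q_n(j)$, vanishing outside $0\le j\le n$, by

$$
q_0=(1),\quad q_1=(1,1),\quad q_2=(1,\rho_2,1),\quad q_3=(1,\rho_3,\rho_3,1).\tag{14}
$$

Fix a bounded cell and an integer $t$. The nonzero terms of the sequence $k\mapsto w_a(k)w_a(t-k)$ are symmetric about $t/2$, and there are $n+1\le4$ of them. For $n=2$, the ratio of the middle term to an end term is one of the two ratios in Eq. (3). For $n=3$ it is their product. The sequence is therefore a nonnegative combination of $q_n$ and, if $n\ge2$, of $q_{n-2}$, both centred at $t/2$. This gives

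$$
w_a(k)\,w_a(k')=\sum_{\ell=0}^{\min(k,k')}g_a(\ell,n)\,q_n(k-\ell),\qquad n=k+k'-2\ell,\tag{15}
$$

with $g_a\ge0$, and with $g_a=0$ for $n>3$. For a Boltzmann cell the same identity holds with only $\ell=0$ and with $q_n(j)=\binom nj$ for all $n$.

Let $k$ and $k'$ be independent samples of $\pi$, with pair numbers $N$ and $N'$. In each cell choose $\ell_a$ with probability proportional to the terms of (15), and denote the joint expectation by $E$. Then $\ell_a$ quarks are *frozen* in each copy. The other $n_a$ are *mobile*, and $j_a=k_a-\ell_a$ of them belong to the first copy. Put

$$
U=(\ell_a,n_a)_a,\qquad D_X=\sum_Xn_a,\qquad D_Y=\sum_Yn_b,\qquad D=\min(D_X,D_Y).
$$

Given $U$, the configuration $j$ has weight $\prod_aq_{n_a}(j_a)$ on the set

$$
0\le j_a\le n_a,\qquad\sum_X\Bigl(j_a-\frac{n_a}2\Bigr)=\sum_Y\Bigl(j_b-\frac{n_b}2\Bigr)\equiv m=\frac{N-N'}2 .\tag{16}
$$

We write $E_U$ and $\mathrm{Var}_U$ for this conditional distribution, and $f'=f(k')$. The reflection $j\to n-j$ preserves the distribution and exchanges the copies. Hence $E_Um=0$, and

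$$
\mathrm{Var}_Uf\ge\tfrac14E_U(f-f')^2,\qquad \mathrm{Var}N=2E\,\mathrm{Var}_Um .\tag{17}
$$

In the next two subsections we prove that

$$
\mathcal E_0(f)\ge\kappa\,E\bigl[D\,\mathrm{Var}_Uf\bigr],\qquad \mathrm{Var}_Um\ge\frac{\kappa D}8 ,\tag{18}
$$

with a constant $\kappa>0$ depending only on $r$. We may assume $D\ge1$.

### B. Relaxation of the mobile quarks

Suppose that each cell carries a function $c_a$ on $\{0,\dots,n_a\}$ such that

$$
c_a(0)=0,\qquad\vartheta\le c_a(j+1)-c_a(j)\le1,\qquad q_{n_a}(j+1)\,c_a(j+1)=q_{n_a}(j)\,c_a(n_a-j).\tag{19}
$$

This is the case for $r>1$. Take $c_a(j)=j$ in Boltzmann cells, and $c_a(j)=1+(j-1)\vartheta$ for $j\ge1$ in bounded cells. Equation (19) implies $\vartheta j\le c_a(j)\le j$.

Consider an auxiliary process on the set (16). For $a\in X$ and $b\in Y$, it lowers $j_a$ and $j_b$ by one at the rate $c_a(j_a)c_b(j_b)$, and raises them by one at the rate $c_a(n_a-j_a)c_b(n_b-j_b)$. By (19) it obeys detailed balance. Its Dirichlet form is

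$$
\mathcal E_U(f)=E_U\sum_{a,b}c_a(j_a)c_b(j_b)(\nabla_{ab}f)^2 .
$$

Write $F_X(j)=\sum_Xc_a(j_a)$ and $G_X(j)=\sum_Xc_a(n_a-j_a)$, and similarly for $Y$.

We bound the gap of this process by path coupling [16]. Two configurations are *neighbours of length* $1$ if they differ by moving one unit between two cells on the same side. They are *neighbours of length* $1+\vartheta$ if they differ by $e_a+e_b$ with $a\in X$ and $b\in Y$. After the substitution $j_b\to n_b-j_b$ on $Y$, the set (16) is a box with fixed coordinate sum, and neighbours differ by an arbitrary unit transfer. Any two configurations are thus joined by a chain of neighbours.

Let two neighbours make each move together, at the smaller of their two rates. This leaves the length unchanged, so only the surplus rates matter.

*Length $1$.* Take the configurations $h+e_a$ and $h+e_{a'}$ with $a,a'\in X$; the other side is treated in the same way. For each $b\in Y$, both have a surplus rate for a jump to $h-e_b$. These rates are $c_b(h_b)$ times an increment of $c_a$ or $c_{a'}$. Both also have a surplus rate for a jump to $h+e_a+e_{a'}+e_b$, equal to $c_b(n_b-h_b)$ times such an increment. There is no other surplus.

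We perform these jumps jointly as far as possible. The configurations then merge at a rate of at least $\vartheta(F_Y+G_Y)$. Unaccompanied jumps occur at a rate of at most $(1-\vartheta)(F_Y+G_Y)$ and produce neighbours of length $1+\vartheta$. Since $F_Y+G_Y\ge\vartheta D_Y$, the mean rate of change of the length is at most

$$
[-\vartheta+\vartheta(1-\vartheta)](F_Y+G_Y)\le-\vartheta^3D .\tag{20}
$$

*Length $1+\vartheta$.* Take the configurations $j=h+e_a+e_b$ and $h$. Put $u_a=c_a(j_a)-c_a(h_a)$ and $v_a=c_a(n_a-h_a)-c_a(n_a-j_a)$, and likewise for $b$. The surplus consists of lowering moves of $j$ and raising moves of $h$ that involve $a$ or $b$. Its total rate is

$$
\Gamma=u_aF_Y(h)+v_aG_Y(j)+u_bF_X(h)+v_bG_X(j)+u_au_b+v_av_b .\tag{21}
$$

Each such jump merges the configurations or leaves neighbours of length $1$. The last two terms belong to the move $(a,b)$, which merges them. The sum $F_Y(h)+G_Y(j)$ lies between $\vartheta(D_Y-1)$ and $D_Y-1$, and similarly for $X$. Hence $\Gamma\le D_X+D_Y$, and the mean rate of change of the length is at most

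$$
-\vartheta^3(D_X+D_Y-2)-2\vartheta^2\le-2\vartheta^3D\le-\vartheta^3D\,(1+\vartheta).\tag{22}
$$

Now let $g$ be a nonconstant eigenfunction of the auxiliary generator, with eigenvalue $-\mu$. Choose neighbours $j,\tilde j$, of length $d$, for which $\Delta=[g(j)-g(\tilde j)]/d$ is largest. Then $\Delta>0$. Apply the coupled generator to $g(j)-g(\tilde j)$. Every coupled jump ends in neighbours or in equal configurations, so Eqs. (20) and (22) give $-\mu\Delta d\le-\vartheta^3D\,\Delta d$. Thus $\mu\ge\vartheta^3D$, and

$$
\mathcal E_U(f)\ge\vartheta^3D\,\mathrm{Var}_Uf .\tag{23}
$$

To bound the variance of $m$, put $\Phi=F_XF_Y-G_XG_Y$ and $J=E_U(F_XF_Y)$. For any function $g$, detailed balance gives

$$
E_U(\Phi g)=E_U\sum_{a,b}c_a(j_a)c_b(j_b)\nabla_{ab}g .
$$

We have $\nabla_{ab}m=1$ and $\nabla_{ab}\Phi=\Gamma$. Therefore $E_U(\Phi m)=J$ and $E_U\Phi^2\le J(D_X+D_Y)$. Moreover,

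$$
J\ge\vartheta^2E_U\bigl[(D_X/2+m)(D_Y/2+m)\bigr]\ge\vartheta^2D_XD_Y/4 .
$$

The Cauchy–Schwarz inequality now yields

$$
\mathrm{Var}_Um\ge\frac J{D_X+D_Y}\ge\frac{\vartheta^2D}8 .\tag{24}
$$

Finally, $c_a(j_a)\le k_a$ implies $E\,\mathcal E_U(f)\le\mathcal E_0(f)$. This proves Eq. (18) for $r>1$, with $\kappa=\vartheta^3$. Note that Eqs. (23) and (24) used only the properties (19).

### C. Arbitrary baryon weights

For $r\le1$ we restore (19) by grouping cells into blocks. In this subsection $C$ denotes constants that depend only on $r$.

Fix $U$ and discard the cells with $n_a=0$. Split each Boltzmann cell into $n_a$ labelled cells with profile $q_1$, which reproduces its binomial weight. Only the profiles $q_1,q_2,q_3$ remain. The form

$$
\mathcal E'_U(f)=E_U\sum_{a,b}\mathbf 1\{j_a,j_b\ge1\}\,(\nabla_{ab}f)^2
$$

satisfies $E\,\mathcal E'_U(f)\le\mathcal E_0(f)$.

Odlyzko and Richmond [17] proved that all sufficiently high convolution powers of a finite sequence of positive numbers are log-concave. If $q$ is positive and log-concave on $\{0,\dots,n\}$, then $\tilde q=q*q$ is strictly log-concave. Indeed, the Cauchy–Binet formula writes $\tilde q(i)^2-\tilde q(i-1)\tilde q(i+1)$ as a sum of products of nonnegative $2\times2$ minors of the Toeplitz matrix of $q$. For $i\le n$ one of these products is $q(0)^2q(i)^2$, and the case $i\ge n$ follows by reversing the sequence. We can thus fix $M=M(r)$ such that $q_2^{*M}$ and $q_3^{*M}$ are strictly log-concave.

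On each side, group the cells with profile $q_2$ into blocks of $M$, and do the same for $q_3$. Fewer than $4M$ cells are left over, and we replace their profiles by binomial ones. This changes all probabilities, and hence all variances and Dirichlet forms, by at most a factor $C$. These cells and the $q_1$ cells form blocks by themselves. From now on we use the modified distribution.

The block sums $\sum_{a\in A}j_a$ again form a system of type (16), with the same $m$, $D_X$ and $D_Y$. Its profiles $q$ come from a finite list and are symmetric and strictly log-concave. Set $c(0)=0$ and $c(j)=\varepsilon\sqrt{q(j-1)/q(j)}$ for $j\ge1$. For small $\varepsilon$ these functions satisfy (19), with some $\vartheta>0$ depending only on $r$. Equation (24) then gives the second inequality in (18).

For the first, let $P_A$ be the conditional expectation given all cells outside block $A$. For blocks $A\subset X$ and $B\subset Y$, let $P_{AB}$ be the conditional expectation given all cells outside $A\cup B$. Each single-block projection commutes with the other single-block projections and with every $P_{AB}$. Applying all single-block projections to $f$ gives its conditional expectation $\bar f$ given the block sums. In the $L^2$ norm,

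$$
\mathrm{Var}_Uf\le\mathrm{Var}_U\bar f+\sum_{\text{all blocks }A}\|(1-P_A)f\|^2 .
$$

The $(A,B)$ term of the block Dirichlet form of $\bar f$ is at most $C\|(1-P_{AB})\bar f\|^2$, because its rates are bounded. By commutativity this is at most $C\|(1-P_{AB})f\|^2$. Furthermore, both $\|(1-P_A)f\|$ and $\|(1-P_B)f\|$ are at most $\|(1-P_{AB})f\|$, and each side has at least $D/(3M)$ blocks. Applying (23) to $\bar f$, we obtain

$$
D\,\mathrm{Var}_Uf\le C\sum_{A\subset X,\,B\subset Y}\|(1-P_{AB})f\|^2 .
$$

With the outside cells fixed, $A\cup B$ is one of finitely many finite systems. Each is connected under the moves $\pm(e_a+e_b)$. To see this, note that a transfer inside one block can pass through any cell of the other: lower first if that cell is occupied, and raise first otherwise. Each term on the right is therefore at most $C$ times the part of $\mathcal E'_U(f)$ with $a\in A$ and $b\in B$. Summing completes the proof of (18).

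### D. Bounds on the relaxation rate

Equations (17) and (18) give

$$
\mathcal E_0(f)\ge\frac\kappa4\,E\bigl[D\,(f-f')^2\bigr].\tag{25}
$$

The number $D$ can be small even in a large system, so a pointwise bound on it would not suffice. We compare it instead with a kernel whose cross term in (25) has a definite sign.

By construction, $D=N+N'-2\max(\sum_X\ell_a,\sum_Y\ell_b)$. The maximum is at most $\min(N,N')$. It is also at most the overlap

$$
O=\sum_{a\ \rm bounded}\min(k_a,k'_a),\qquad\text{for which}\qquad E[O\,|\,k]\le pN .
$$

With $\alpha=1/(1+p)$ we therefore have

$$
D\ge D_*\equiv N+N'-2\alpha\,O-2(1-\alpha)\min(N,N'),
$$

and

$$
E[D_*|\,k]\ge(1-2\alpha p)N+(2\alpha-1)\langle N\rangle=\frac{1-p}{1+p}\,\bigl(N+\langle N\rangle\bigr).\tag{26}
$$

Let $\langle f\rangle=0$, so that $E[(N+N')ff']=0$. The identity $\min(i,i')=\sum_{t\ge1}\mathbf 1\{i\ge t\}\mathbf 1\{i'\ge t\}$ shows that $E[O\,ff']$ and $E[\min(N,N')ff']$ are sums of squares. Hence $E[D_*ff']\le0$, and

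$$
E\bigl[D(f-f')^2\bigr]\ge2E\bigl[D_*f^2\bigr]\ge2\,\frac{1-p}{1+p}\,\bigl\langle(N+\langle N\rangle)f^2\bigr\rangle .\tag{27}
$$

There is only one state with $N=0$. Since $\langle f\rangle=0$, the Cauchy–Schwarz inequality gives $\pi_0^2f(0)^2\le(1-\pi_0)\langle f^2\mathbf 1\{N\ge1\}\rangle$. It follows that $\langle Nf^2\rangle\ge\pi_0\langle f^2\rangle$. For $p<1$, Eqs. (25) and (27) thus bound $\gamma$ from below.

For the upper bound use $f=N$, for which $\mathcal E_0(N)=\langle N^2\rangle$. Equations (17) and (18) give

$$
\mathrm{Var}N\ge\frac\kappa4E[D]\ge\frac\kappa4E[N+N'-2O]\ge\frac\kappa2(1-p)\langle N\rangle .
$$

This establishes our main result. *For every system of Sec. II with $p<1$,*

$$
\boxed{\ \frac\kappa2\,\frac{1-p}{1+p}\,\frac{L_-}V\,\bigl(\langle N\rangle+\pi_0\bigr)\ \le\ \gamma\ \le\ \frac{L_+}V\Bigl[1+\frac{2\langle N\rangle}{\kappa\,(1-p)}\Bigr].\ }\tag{28}
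$$

*The constant $\kappa>0$ depends only on $r$. For $r>1$ one may take $\kappa=\min(1,r-1)^3$, and without multistrange baryons $\kappa=1$.*

Because $\langle N\rangle+\pi_0=\langle\max(N,1)\rangle\ge(1+\langle N\rangle)/2$, this is the law (1).

## V. Model predictions

For singly strange Boltzmann particles with a common coefficient $L$ and no further reactions, Eq. (11) fixes the rate closely throughout the crossover:

| $z$ | 0.5 | 1 | 2 | 5 |
|---|---|---|---|---|
| lower bound on $\gamma V/L$ | 1.08 | 1.30 | 2.00 | 4.72 |
| upper bound on $\gamma V/L$ | 1.13 | 1.44 | 2.32 | 5.28 |

The threshold in Eq. (12) corresponds to $\langle N\rangle\approx1/3$. Au–Au collisions at $1A$ GeV, with about 0.02 kaons per event [6], lie well below it, and there the acceleration found in Refs. [5,6] holds. It is already reversed at one pair per event, where the exact relaxation time exceeds the GC one.

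For the hadron gas, take the baryon octet and decuplet, each state having the weight $g\,m^2K_2(m/T)$. At $T=160$ MeV the large-argument expansion of $K_2$ gives

$$
w(0):w(1):w(2):w(3)\approx26.3:12.7:3.25:0.30 .
$$

Thus $r\approx1.9$ and $\kappa\approx0.7$. The GC hyperon fractions at zero chemical potential give the estimate $p\approx0.77$. At $T=50$ MeV one finds $r\approx1.2$, and without antibaryons $p<1$ holds automatically. The explicit form of (28) thus applies at both temperatures. Its constants are conservative, so it determines the scaling of $\gamma$ rather than its precise value. In particular, the three successive pair creations needed to make an $\Omega$ introduce no mode that is slower by a power of the volume.

Neither of the two hypotheses behind (28) can simply be dropped.

*Open channels.* Take the gas of Sec. III without further reactions, and close one channel $(a,b)$. The state $e_a+e_b$ can then be left only by pair creation. Its probability is at most $\pi_1\le1/2$, so its indicator function gives $\gamma\le2L_+z^2/V$. For small $z$ this is far below $L_+/V$.

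*Degeneracy.* Put on each side $n$ Fermi cells with $w(1)/w(0)\to\infty$ and one with $w(1)/w(0)=1$. Two states survive in the limit, each with probability $1/2$: the full state, and the state $k^0$ in which only the two cells of ratio one are empty. The indicator of $\{N\ge n,\ k\ne k^0\}$ has $\mathcal E_0\to1/2$ and variance tending to $1/4$. In the limit $\gamma\le2L_+/V$, although $\langle N\rangle>n$ is arbitrarily large.

## VI. Summary and conclusions

We have extended the kinetics of Refs. [5,6] from two limits of one reaction to every volume, for a gas with any number of species, Pauli blocking and multistrange baryons. Equation (28) bounds the relaxation rate on both sides in terms of the annihilation coefficients and the equilibrium number of strange pairs. For singly strange Boltzmann particles, Eq. (11) is asymptotically exact in both limits. For one species, Eqs. (12) and (13) show that exact conservation accelerates equilibration below a single threshold and delays it, by at most 35%, everywhere above.

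The analysis assumes fixed temperature and volume, zero net strangeness, and thermal internal states of the baryons. Bose enhancement and the expansion of the fireball are not covered.
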